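\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}

\title[The mean field kinetic Fokker-Planck equation]{The kinetic Fokker-Planck equation with mean field interaction: the sharp Hessian growth for uniform convergence in $H^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a system of $N$ Langevin particles, with confinement $U$ and mean field interaction $W$, converges exponentially to equilibrium in $H^1(\mu)$ with constants independent of $N$. Guillin, Liu, Wu and Zhang obtained such a result for $|\nabla^2U|\lesssim1+|\nabla U|$ and bounded $\nabla^2W$. We allow $|\nabla^2U|\le\eta|\nabla U|^{4/3}+K$ with $\eta$ small, as well as large classes of interactions with unbounded Hessian. The convergence is then equivalent to a uniform Poincar\'e inequality. The exponent $4/3$ is optimal, and in general $\eta$ cannot be large. For confining polynomials $U$ and bounded $\nabla W,\nabla^2W$ we obtain a necessary and sufficient condition, with no smallness. The main tool is a dimension-free subelliptic estimate.
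\end{abstract}

\maketitle

\section{Introduction}

Consider $N\ge2$ particles in $\RR^d$, whose positions $x=(x_1,\dots,x_N)$ and velocities $v=(v_1,\dots,v_N)$ solve
\[
\mathrm dx_t=v_t\dd t,\qquad \mathrm dv_t=\sqrt2\dd B_t-v_t\dd t-\nabla V(x_t)\dd t .
\]
Here $B_t$ is a Brownian motion in $\RR^{Nd}$, and $V$ is built from a confinement potential $U$ and an interaction potential $W$:
\begin{equation}\label{V}
V(x)=\sum_iU(x_i)+\frac1{2N}\sum_{i,j}W(x_i-x_j).
\end{equation}
The equilibrium is $\mu=m\otimes\gamma$, where $m$ is the probability measure proportional to $e^{-V}\mathrm dx$ and $\gamma$ is the standard Gaussian measure. Densities with respect to $\mu$ evolve by the kinetic Fokker-Planck equation
\[
\partial_th+Lh=0,\qquad L=-\Delta_v+v\cdot\nabla_v+v\cdot\nabla_x-\nabla V\cdot\nabla_v .
\]
We write $P_t=e^{-tL}$, and $\|\cdot\|$, $\la\cdot,\cdot\ra$ for the norm and the inner product of $L^2(\mu)$. We set $\|h\|_{H^1}^2=\|h\|^2+\|\nabla_xh\|^2+\|\nabla_vh\|^2$. Our subject is the following property: there are $C_0,\lambda>0$ such that
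\begin{equation}\label{UC}\tag{UC}
\|P_th-\mu(h)\|_{H^1}\le C_0e^{-\lambda t}\|h\|_{H^1}\qquad\text{for all }N\ge2,\ t\ge0,\ h\in H^1(\mu).
\end{equation}

In fixed dimension, Villani \cite{V} proved this estimate under a Poincar\'e inequality and the condition $|\nabla^2V|\lesssim1+|\nabla V|$. Guillin, Liu, Wu and Zhang \cite{GLWZ} made it uniform in $N$. They assume that $\nabla^2W$ is bounded and that
\begin{equation}\label{Vill}
|\nabla^2U|\le K_1|\nabla U|+K_2 .
\end{equation}
They also need either a bounded $\nabla W$ and a uniform Poincar\'e inequality, or a uniform log-Sobolev inequality. Zhang \cite{Z} extended this approach to $H^k$.

Later progress mostly concerns other norms. In $L^2$, the method of Dolbeault, Mouhot and Schmeiser \cite{DMS} and the space-time method give dimension-free rates when $\nabla^2V$ is bounded below, see Cao, Lu and Wang \cite{CLW} and Fan, Li and Lu \cite{FLL}. Dimension-free entropy decay is proved in \cite{GM,CLRW} for bounded Hessians and in \cite{Lu} for convex potentials. Baudoin, Gordina and Herzog \cite{BGH} and Arnold and Toshpulatov \cite{AT} go beyond Villani's condition, but they insert unbounded weights in the Sobolev norm. To our knowledge, the estimate in $H^1(\mu)$ itself was not known beyond Villani's condition, even in fixed dimension.

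We show that the right exponent in \eqref{Vill} is $4/3$, and that $\nabla^2W$ need not be bounded. The exponent comes from a scaling. A force of size $r^{-3}$ damps the solution in a time $r^2$, while a Hessian of size $r^{-4}$ deforms it in the same time. The same exponent appears in the work of W.-X.~Li \cite{Li}, who proved hypoelliptic estimates for $L$ in fixed dimension when $|\nabla^2V|\lesssim(1+|\nabla V|)^s$ with $s<4/3$, and in that of Ben Said \cite{BS} on polynomial potentials.

Our proof starts from Villani's mixed term $\la\nabla_xh,\nabla_vh\ra$. Following H\'erau and Nier \cite{HN} and Helffer and Nier \cite{HeN}, we measure regularity by powers of the reversible generator. The new point is that the optimal hypoelliptic gain, familiar for free transport \cite{B}, can be obtained with dimension-free constants and with only two derivatives of $V$.

Section \ref{s2} states the results. Section \ref{s3} proves a general hypocoercivity theorem, which Section \ref{s4} applies to the particle system. Section \ref{s5} contains two counterexamples, and Section \ref{s6} treats polynomial confinement.

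\section{Main results}\label{s2}

\subsection{Framework}
For a Hessian matrix, $|\cdot|$ is the operator norm. The gradient of a vector field is measured in the Hilbert-Schmidt norm. We use the following assumptions, in which $g$ ranges over $C_c^\infty(\RR^{Nd})$ and no constant depends on $N$.

\smallskip
\noindent\textbf{(A1)} \emph{$U,W\in C^2(\RR^d)$, $W$ is even, and $e^{-V}$ is integrable for every $N\ge2$.}

\smallskip
\noindent\textbf{UPI} \emph{There is $\kappa>0$ such that $\kappa\operatorname{Var}_m(g)\le\int|\nabla g|^2\dd m$.}

\smallskip
\noindent\textbf{ULSI} \emph{There is $C_{LS}$ such that $\operatorname{Ent}_m(g^2)\le2C_{LS}\int|\nabla g|^2\dd m$.}

\smallskip
\noindent\textbf{(H$_\eps$)} \emph{There is $K_0$ such that, for every $i$,}
\[
\int\omega_i\,g^2\dd m\le\eps\int|\nabla g|^2\dd m+K_0\int g^2\dd m,\qquad
\omega_i:=|\nabla^2U(x_i)|^{3/2}+\frac1N\sum_{j\ne i}|\nabla^2W(x_i-x_j)|^{3/2}.
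\]
The corresponding inequality in \cite{GLWZ} involves $|\nabla^2U(x_i)|^2$.

\subsection{A dimension-free hypocoercivity theorem}
Let $V\in C^2(\RR^n)$ be any potential with $e^{-V}$ integrable. Let $A=-\Delta_x+\nabla V\cdot\nabla_x$, acting componentwise on vector fields. For $M\ge1$ put $\Lambda=(A+M)^{1/2}$. Our boundedness condition is
\begin{equation}\label{B}
|\la\nabla^2V\,Z,Y\ra|\le\beta\,\|\Lambda Z\|\,\|\Lambda^{1/3}Y\|,\qquad Y,Z\in C_c^\infty(\RR^n;\RR^n).
\end{equation}
Villani's operator condition is $\|\nabla^2V\,Z\|\lesssim\|(A+1)^{1/2}Z\|$. It implies \eqref{B} with $\beta$ as small as we wish, provided $M$ is large. We denote by $K_-\ge0$ any constant such that
\begin{equation}\label{Km}
\la\nabla^2V\,Z,Z\ra\ge-\tfrac12\|\nabla_xZ\|^2-K_-\|Z\|^2,\qquad Z\in C_c^\infty(\RR^n;\RR^n).
\end{equation}
This holds if $\nabla^2V\ge-K_-I$. In the theorem below one can always take $K_-=M/2$.

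\begin{thm}\label{T1}
There are universal constants $\beta_0\in(0,\frac12]$ and $C$ with the following property. If \eqref{B} holds with $\beta\le\beta_0$, then for $0<t\le M^{-1/3}$,
\begin{equation}\label{short}
\|P_th\|_{H^1}\le CM^{1/2}\|h\|_{H^1},\qquad t^{1/2}\|\nabla_vP_th\|+t^{3/2}\|\nabla_xP_th\|\le C\|h\| .
\end{equation}
In particular the exponential rates of convergence in $L^2(\mu)$ and in $H^1(\mu)$ coincide. If moreover $m$ satisfies a Poincar\'e inequality with constant $\kappa$, then for all $t\ge0$,
\begin{equation}\label{rate}
\|P_th-\mu(h)\|_{H^1}\le CM^{1/2}e^{-\lambda t}\|h\|_{H^1},\qquad\lambda=\frac{2\kappa}{5(1+4\kappa+2K_-)} .
\end{equation}
\end{thm}

For semiconvex potentials, $\lambda$ has the order of the $L^2$ rate of \cite{CLW,FLL}. The growth of the Hessian then affects only the prefactor.

\subsection{Main results}
Define the universal constant $\eps_0$ by $3\eps_0^{2/3}=\beta_0$.

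\begin{thm}\label{T2}
Assume \textup{(A1)} and \textup{(H$_{\eps_0}$)}. Then \eqref{UC} holds if and only if \textup{UPI} holds. More precisely, Theorem \ref{T1} applies for every $N$ with $M=\max\{1,K_0/\eps_0\}$.
\end{thm}

The next theorem gives conditions that can be read on the potentials.

\begin{thm}\label{T3}
There is a universal $\eta_0>0$ with the following property. Assume \textup{(A1)} and
\begin{equation}\label{43}
|\nabla^2U|\le\eta|\nabla U|^{4/3}+K_1 .
\end{equation}
Then \textup{(H$_{\eps_0}$)} holds, so that \eqref{UC} is equivalent to \textup{UPI}, in each of the following cases.
\begin{enumerate}
\item[(a)] For some $\vartheta\in[0,\frac12)$ we have $\eta\le\eta_0(1-2\vartheta)^{4/3}$ and, for all $x,y\in\RR^d$,
\[
|\nabla W(x-y)|\le\vartheta s+K_1,\quad|\nabla^2W(x-y)|\le\eta s^{4/3}+K_1,\quad\text{where }s=|\nabla U(x)|+|\nabla U(y)|.
\]
\item[(b)] $|\nabla^2W|\le K$, \textup{ULSI} holds, and $\eta\le\eta_0(1+KC_{LS})^{-4/3}$.
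\item[(c)] $\nabla^2U$ is bounded and, for some $q>2$, $c>0$ and all $z\in\RR^d$,
\[
|\nabla^2W(z)|\le K_1(1+|z|)^{q-2},\qquad z\cdot\nabla W(z)\ge c|z|^q-K_1 .
\]
\end{enumerate}
\end{thm}

Condition \eqref{Vill} implies \eqref{43} for every $\eta>0$. Hence (a) with $\vartheta=0$ and (b) contain the two main theorems of \cite{GLWZ}.

One would like to remove the smallness of $\eta$. One would also like to merge the two theorems of \cite{GLWZ} into a single one, assuming only \eqref{Vill}, a bounded $\nabla^2W$ and UPI. Neither is possible.

\begin{thm}\label{T4}
In each of the following cases there are smooth potentials satisfying \textup{(A1)} and \textup{UPI} such that $\sup_{t\le t_0}\|P_t\|_{H^1\to H^1}=\infty$ for every $N\ge2$ and every $t_0>0$.
\begin{enumerate}
\item[(i)] $d=1$, $W=0$, and \eqref{43} holds with any prescribed $\eta>(3/16)^{1/3}$.
\item[(ii)] $d=2$, $U$ is convex and satisfies \eqref{Vill}, and $W$ is an arbitrarily small quadratic form.
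\end{enumerate}
\end{thm}

By (i), the exponent $4/3$ cannot be increased, however small the constant in front of it. We do not determine the best value of $\eta_0$, which is at most $(3/16)^{1/3}$. For polynomials this constant plays no role, and we get a complete answer.

\begin{thm}\label{T5}
Let $U$ be a polynomial, bounded below, with $|\nabla U(x)|\to\infty$ as $|x|\to\infty$. Let $W\in C^2$ be even, with $\nabla W$ and $\nabla^2W$ bounded. Then \eqref{UC} holds if and only if \textup{UPI} holds and
\begin{equation}\label{poly}
\sup_{\RR^d}\frac{|\nabla^2U|}{(1+|\nabla U|)^{4/3}}<\infty .
\end{equation}
\end{thm}

\subsection{Examples}
\subsubsection{Theorem \ref{T3}}
Case (c) covers $U=|x|^2/2$ with $W=|x|^q$, for any $q>2$. Case (a) covers $U=e^{|x|^2}$, which violates \eqref{Vill}, with the same $W$. In both examples UPI follows from the Bakry-\'Emery criterion, so \eqref{UC} holds. For the double well $U=|x|^4-|x|^2$, case (a) applies to every even $W$ with $|\nabla^2W(z)|\lesssim1+|z|$, without any smallness. For these systems \eqref{UC} holds exactly when UPI does.

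\subsubsection{Theorem \ref{T5}}
Let $W=0$ and $U(y,z)=y^4+(1+y^{2k})z^2$ on $\RR^2$, with $k\ge1$ an integer. Then \eqref{poly} fails on the axis $y=0$ if $k=1$, and on the axis $z=0$ if $k\ge3$. For $k=2$ it holds, although \eqref{Vill} does not, and UPI follows from \eqref{site} below by tensorization. So \eqref{UC} holds if and only if $k=2$.

\section{The hypocoercivity theorem}\label{s3}

\subsection{Preliminaries}
Put $H=\nabla^2V$, $a=\nabla_x$ and $b=\nabla_v$, and let $a^*,b^*$ be the adjoints in $L^2(\mu)$. Then
\[
A=a^*a,\qquad B:=b^*b,\qquad T:=b^*a-a^*b,\qquad L=B+T .
\]
Let $\Cc$ be the span of the products of a function in $C_c^\infty(\RR^n_x)$ and a polynomial in $v$. The operator $A$ is essentially self-adjoint on $C_c^\infty(\RR^n)$ \cite{BKR}. It commutes with $B$, whose eigenvalue on Hermite polynomials of degree $k$ is $k$. On $\Cc$, the operator $T$ is skew-symmetric, and
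\begin{gather}
aT=Ta-Hb,\qquad bT=Tb+a,\qquad b\,\phi(B)=\phi(B+1)\,b,\label{comm}\\
\|a^*Z\|^2=\sum_{k,l}\la a_kZ_l,a_lZ_k\ra+\la HZ,Z\ra,\qquad
\|b^*Z\|^2=\sum_{k,l}\la b_kZ_l,b_lZ_k\ra+\|Z\|^2.\label{boch}
\end{gather}
The next lemma is classical for smooth $V$ \cite{HeN}. We include a proof for $V\in C^2$.

\begin{lem}\label{core}
The closure of $(L,\Cc)$ generates a contraction semigroup, and $\Cc$ is a core for the adjoint $L^*=B-T$.
\end{lem}

\begin{proof}
The operator is accretive, so we must show that $(1+L)\Cc$ is dense. Let $f$ be orthogonal to it. Put $\tilde f=e^{-V/2}f$ and $u=\chi\tilde f$ with $\chi\in C_c^\infty(\RR^n_x)$. Let $\mathcal V$ be the domain of $(1+B)^{1/2}$ in $L^2(\mathrm dx\dd\gamma)$. Then
\[
(1+B)u-v\cdot\nabla_xu=\tfrac12\nabla V\cdot(b^*-b)u-(v\cdot\nabla\chi)\tilde f ,
\]
and the right side belongs to $\mathcal V'$. Let $u_\delta$ be a mollification of $u$ in $x$. The mollified equation shows that $u_\delta$ and $\nabla_xu_\delta$ lie in $\mathcal V$. When we test it against $u_\delta$, the transport term vanishes. So $u_\delta$ is bounded in $\mathcal V$, and $u\in\mathcal V$. Let $\delta\to0$. As $b^*-b$ is skew-symmetric, we get $\|u\|_{\mathcal V}\le2\|\nabla\chi\|_\infty\|\tilde f\|_{L^2(\mathrm dx\dd\gamma)}$. Letting $\chi\to1$ gives $f=0$. The change $v\mapsto-v$ gives the same result for $B-T$, whose closure is therefore $L^*$.
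\end{proof}

In the rest of this section, \eqref{B} holds with some $\beta>0$ and $M\ge\max\{1,8\beta^3\}$. We do not yet assume that $\beta$ is small. The constants $c,C>0$ \emph{depend only on} $\max\{1,\beta\}$.

Since $H$ is symmetric, interpolation between \eqref{B} and its transpose gives
\begin{equation}\label{sym}
|\la HZ,Z\ra|\le\beta\|\Lambda^{2/3}Z\|^2\le\tfrac12\|\Lambda Z\|^2 .
\end{equation}
In particular \eqref{Km} holds with $K_-=M/2$. We introduce
\[
\Theta=(\Lambda^2+B^3)^{1/3},\qquad\|u\|_s=\|\Theta^su\|,\qquad S=b^*a+a^*b,
\]
and we call $\X^s$ the Hilbert space with norm $\|\cdot\|_s$. Thus $1\le\Theta$, $B\le\Theta$ and $\Lambda\le\Theta^{3/2}$. The space $\Cc$ is dense in $\X^s$ for $s\le3$.

\begin{lem}\label{riesz}
The operators $R=a\Lambda^{-1}$ and $R^*$ have norm at most $\sqrt2$ on $\X^s$ for $|s|\le\frac32$. Moreover
\begin{equation}\label{ST}
\|Su\|_s+\|Tu\|_s\le C\|(1+B)^{1/2}u\|_{s+3/2},\qquad-\tfrac32\le s\le0 .
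\end{equation}
\end{lem}

\begin{proof}
By \eqref{boch} and \eqref{sym} we have $\|a^*Z\|^2\le2\|\Lambda Z\|^2$. Taking $Z=au$ in \eqref{boch} gives
\[
\|\Lambda au\|^2\le\|Au\|^2+M\|au\|^2+\tfrac12\|\Lambda au\|^2,
\]
so $\|\Lambda au\|^2\le2\|\Lambda^2u\|^2$. Thus $R$ and $R^*$ have norm at most $\sqrt2$ on $D(\Lambda)$. They are contractions of $L^2$ and commute with $B$. Since $\|u\|_{3/2}^2=\|\Lambda u\|^2+\|B^{3/2}u\|^2$, the first claim holds for $s=\frac32$. Duality and interpolation give the other values of $s$.

Replacing $B$ by $B+1$ changes $\Theta$ by a factor at most $2$. Hence \eqref{comm} and \eqref{boch} give, for $|s|\le\frac32$,
\[
\|bu\|_s\le C\|B^{1/2}u\|_s,\qquad\|b^*Z\|_s\le C\|(1+B)^{1/2}Z\|_s .
\]
Now \eqref{ST} follows from $b^*a=b^*R\Lambda$ and $a^*b=\Lambda R^*b$.
\end{proof}

By \eqref{ST}, the domain $D(L)$ contains $\X^2$. It also contains all finite Hermite sums with coefficients in $D(\Lambda)$. In particular $L1=L^*1=0$. By \eqref{B} and Lemma \ref{riesz},
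\begin{equation}\label{Hb}
|\la Hbu,Y\ra|\le\beta\|\Lambda bu\|\,\|Y\|_{1/2},\qquad\|\Lambda bu\|+\|au\|_{1/2}\le C\|\Lambda u\|_{1/2}\le C\|u\|_2 .
\end{equation}
Put $Q(u,w)=\la Hbu,aw\ra+\la Hbw,au\ra$. The first relation in \eqref{comm} gives
\begin{equation}\label{TA}
\la Tu,Aw\ra+\la Au,Tw\ra=-Q(u,w)
\end{equation}
on $\Cc$, and then on $\X^3$ by density.

\subsection{The subelliptic estimate}

\begin{lem}\label{commut}
For $u\in\X^2$ we have $\|[T,\Theta^{-1}]u\|_{1/2}\le C\|u\|_{1/2}$.
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{T3c}
|\la Tu,\Theta^3w\ra+\la\Theta^3u,Tw\ra|\le C\|u\|_2\|w\|_2,\qquad u,w\in\X^3 .
\end{equation}
Recall that $\Theta^3=M+A+B^3$. The term $M$ contributes nothing, and the term $A$ is handled by \eqref{TA} and \eqref{Hb}. The term $B^3$ contributes $\la au,\phi(B)bw\ra+\la aw,\phi(B)bu\ra$, where $\phi(k)=(k+1)^3-k^3\le3(k+1)^2$. We have
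\[
|\la au,\phi(B)bw\ra|\le3\|(1+B)^{1/2}au\|\,\|B^2w\|\le C\|u\|_2\|w\|_2 ,
\]
and \eqref{T3c} follows.

Let $R_s=(s+\Theta^3)^{-1}$ and $u,w\in\X^2$. By skew-symmetry,
\[
\la[T,R_s]u,w\ra=\la TR_su,\Theta^3R_sw\ra+\la\Theta^3R_su,TR_sw\ra .
\]
Since $\Theta^{-1}=\frac{\sqrt3}{2\pi}\int_0^\infty s^{-1/3}R_s\dd s$, we deduce from \eqref{T3c} that
\[
|\la[T,\Theta^{-1}]u,w\ra|\le C\Big(\int_0^\infty\|R_su\|_2^2\dd s\Big)^{1/2}\Big(\int_0^\infty s^{-2/3}\|R_sw\|_2^2\dd s\Big)^{1/2}.
\]
By the spectral theorem, the right side is a constant times $\|u\|_{1/2}\|w\|_{-1/2}$.
\end{proof}

\begin{prop}\label{sub}
There is a symmetric operator $G$ on $L^2(\mu)$, with $\frac12\le G\le\frac32$ and $\|Gu\|_{1/2}\le2\|u\|_{1/2}$, such that
\begin{equation}\label{G}
\la Gu,Lu\ra\ge c\|u\|_{1/2}^2-CM^{1/3}\|u\|^2,\qquad u\in D(L).
\end{equation}
\end{prop}

\begin{proof}
Take $G=1+\theta\,\Theta^{-1}S\Theta^{-1}$. By \eqref{ST} with $s=-1$ and $s=-\frac12$, the two bounds on $G$ hold for small $\theta>0$. Let $u\in\X^2$ and $g=\Theta^{-1}u$. Then
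\[
\la\Theta^{-1}S\Theta^{-1}u,Lu\ra=\la Sg,Tg\ra+\la Sg,Bg-[T,\Theta^{-1}]u\ra .
\]
In the first term, the cross terms of \eqref{boch} cancel:
\[
\la Sg,Tg\ra=\|b^*ag\|^2-\|a^*bg\|^2=\|ag\|^2-\la Hbg,bg\ra .
\]
Since $\Theta=(A+M+B^3)\Theta^{-2}\le A\Theta^{-2}+M^{1/3}+B$, we have
\[
\|ag\|^2\ge\|u\|_{1/2}^2-M^{1/3}\|u\|^2-\|bu\|^2 .
\]
By \eqref{sym}, $\la Hbg,bg\ra\le\beta\|B^{1/2}\Lambda^{2/3}\Theta^{-1}u\|^2\le\beta\|bu\|^2$.

For the second term, \eqref{ST} and Lemma \ref{commut} give
\[
\|Sg\|_{-1/2}\le C(\|u\|+\|bu\|),\qquad\|Bg-[T,\Theta^{-1}]u\|_{1/2}\le C\|u\|_{1/2}.
\]
As $\la u,Lu\ra=\|bu\|^2$, we conclude that
\[
\la Gu,Lu\ra\ge(1-C\theta)\|bu\|^2+\tfrac\theta2\|u\|_{1/2}^2-C\theta M^{1/3}\|u\|^2 .
\]
This proves \eqref{G} on $\X^2$ for $\theta$ small. It extends to $D(L)$ because $\X^2$ is a core.
\end{proof}

\subsection{Decay in $L^2$}
The following lemma is the argument of \cite{DMS}, with the corrector of \cite{FLL}. We repeat it because \eqref{Km} is only an integrated lower bound.

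\begin{lem}\label{L2}
If $m$ satisfies a Poincar\'e inequality with constant $\kappa$, then $\|P_th-\mu(h)\|\le\sqrt{5/3}\,e^{-\lambda t}\|h\|$, with $\lambda$ as in \eqref{rate}.
\end{lem}

\begin{proof}
Let $h$ be a solution with mean zero, and let $\Pi$ denote integration against $\gamma$. Put $\rho=\Pi h$, $j=\Pi bh$, $\sigma=\Pi b^2h$ and $\varphi=A^{-1}\rho$. The Hermite expansion gives $\|j\|^2+\|\sigma\|^2\le\|bh\|^2$. The Poincar\'e inequality, \eqref{boch} and \eqref{Km} give
\[
\|a\varphi\|^2\le\kappa^{-1}\|\rho\|^2,\qquad\|a^2\varphi\|^2\le(2+2K_-/\kappa)\|\rho\|^2 .
\]
By \eqref{comm}, $\partial_t\rho=a^*j$ and $\partial_tj=-j-a\rho+a^*\sigma$. Therefore
\[
\ddt\la j,a\varphi\ra=-\|\rho\|^2-\la j,a\varphi\ra+\la\sigma,a^2\varphi\ra+\la j,aA^{-1}a^*j\ra\le-\tfrac12\|\rho\|^2+r\|bh\|^2,
\]
where $r=2+\frac{1+2K_-}{2\kappa}$, and where we used that $aA^{-1}a^*$ is an orthogonal projection. Each term in the identity is a bounded quadratic form of $h$, so it is enough to check it on the core.

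Since $r\ge2\kappa^{-1/2}$, the functional $\Phi=\|h\|^2+r^{-1}\la j,a\varphi\ra$ lies between $\frac34\|h\|^2$ and $\frac54\|h\|^2$. Moreover
\[
\Phi'\le-\|bh\|^2-\frac{\|\rho\|^2}{2r}\le-\frac{\|h\|^2}{2r}\le-\frac2{5r}\Phi ,
\]
and $\lambda=1/(5r)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Here $\beta\le\frac12$, so all constants are universal. We apply \eqref{G} to the components of a regularization of $ah$. For $0<\delta\le1/M$ let $J=(1+\delta A)^{-1}$.

\emph{Step 1: the equation for $aJh$.} Let $h\in\Cc$, $g=Jh$ and $Z=ag$. Then $g\in\X^3$, and $Z\in D(L)$ by Lemma \ref{riesz}. Let $Y$ be a vector field with components in $\Cc$, and put $w=\delta Ja^*Y\in\X^3$. Using $h=g+\delta Ag$ and \eqref{TA}, we find
\[
\la aJTh,Y\ra=-\delta^{-1}\la g+\delta Ag,Tw\ra=\la Tg,a^*Y\ra+Q(g,w).
\]
Since $B$ commutes with $aJ$, this and \eqref{comm} give
\[
\la aJLh-LZ,Y\ra=-\la Hbg,Y\ra+Q(g,w).
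\]
We have $w=\delta J\Lambda R^*Y$ and $\delta J\Lambda^2\le1$, so $\|\Lambda w\|_{1/2}\le\sqrt2\|Y\|_{1/2}$. Also
\[
\|\Lambda bg\|^2=\|bZ\|^2+M\|bg\|^2\le\|Z\|_{1/2}^2+M\|bh\|^2 .
\]
Thus \eqref{Hb} yields
\[
|\la aJLh-LZ,Y\ra|\le C\beta\big(\|Z\|_{1/2}+M^{1/2}\|bh\|\big)\|Y\|_{1/2}.
\]
By density we may take $Y=GZ$. If $\beta_0$ is small enough, \eqref{G} then gives
\begin{equation}\label{GZ}
\la GZ,aJLh\ra\ge c\|Z\|_{1/2}^2-CM^{1/3}\|Z\|^2-CM\|bh\|^2 .
\end{equation}
This extends to $h\in D(L)$, because $aJ$ is bounded, $\|bh\|^2=\la h,Lh\ra$, and $\|\cdot\|_{1/2}$ is lower semicontinuous on $L^2$.

\emph{Step 2: derivatives in $x$.} Let $h_0\in\Cc$, $h=h_t=P_th_0$, $Z=aJh$ and $E=\la GZ,Z\ra$. Let $t\le t_0:=M^{-1/3}$. By \eqref{G} and \eqref{GZ},
\[
\int_0^{t_0}\|h\|_{1/2}^2\dd t\le C\|h_0\|^2,\qquad E'\le-c\|Z\|_{1/2}^2+CM^{1/3}E+CM\|bh\|^2 .
\]
Gronwall's lemma gives $E(t)\le C(\|ah_0\|^2+M\|h_0\|^2)$. Next we use a time weight, as in \cite{H}:
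\[
(t^3E)'\le-ct^3\|Z\|_{1/2}^2+Ct^2\|Z\|^2+C\|bh\|^2 .
\]
By interpolation, $t^2\|Z\|^2\le(t^3\|Z\|_{1/2}^2)^{2/3}(\|Z\|_{-1}^2)^{1/3}$. By Lemma \ref{riesz}, $\|Z\|_{-1}\le\sqrt2\|h\|_{1/2}$. Young's inequality now gives $(t^3E)'\le C\|h\|_{1/2}^2$, so $t^3E(t)\le C\|h_0\|^2$. Letting $\delta\to0$, we obtain
\begin{equation}\label{ah}
\|ah_t\|\le C\min\big\{M^{1/2}\|h_0\|_{H^1},\ t^{-3/2}\|h_0\|\big\}.
\end{equation}

\emph{Step 3: derivatives in $v$.} For $h\in D(L)\cap H^1$ and $w\in H^1$, we have by density
\[
\la Lh,w\ra=\la bh,bw\ra+\la ah,bw\ra-\la bh,aw\ra .
\]
Take $w=\min\{B,k\}h$. By \eqref{comm}, $\la Lh,w\ra\ge-\|ah\|\,\|bh\|$. Integrating in time and letting $k\to\infty$, we get
\begin{equation}\label{bh}
\|bh_t\|^2\le\|bh_s\|^2+2\int_s^t\|ah_r\|\,\|bh_r\|\dd r .
\end{equation}
Recall that $2\int_0^\infty\|bh_r\|^2\dd r\le\|h_0\|^2$. With $s=0$, \eqref{ah} and \eqref{bh} give the first estimate in \eqref{short}. For the second, choose $s\in(t/2,t)$ with $\|bh_s\|^2\le\|h_0\|^2/t$. Both estimates extend from $\Cc$ by density.

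\emph{Step 4: large times.} For $t\ge t_0$, \eqref{short} gives
\[
\|P_th-\mu(h)\|_{H^1}\le CM^{1/2}\|P_{t-t_0}h-\mu(h)\|,\qquad\|P_{t_0}h\|_{H^1}\le CM^{1/2}\|h\| .
\]
So the rates in $L^2$ and $H^1$ coincide. Finally \eqref{rate} follows from Lemma \ref{L2} for $t\ge t_0$, and from \eqref{short} for $t\le t_0$. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{s4}

From now on $V$ is given by \eqref{V}, unless otherwise stated. We write $F_i=\nabla_{x_i}V$ and $F_*=(\frac1N\sum_j|F_j|^2)^{1/2}$.

\begin{lem}\label{hess}
For $Y,Z\in(\RR^d)^N$,
\begin{equation}\label{pt}
|\nabla^2V\,Z\cdot Y|\le3\Big(\sum_i\omega_i|Z_i|^2\Big)^{1/2}\Big(\sum_i\omega_i^{1/3}|Y_i|^2\Big)^{1/2}.
\end{equation}
Consequently \textup{(H$_\eps$)} implies \eqref{B} with $\beta=3\eps^{2/3}$, for any $M\ge\max\{1,K_0/\eps\}$.
\end{lem}

\begin{proof}
Put $k_{ij}=|\nabla^2W(x_i-x_j)|=k_{ji}$. By Jensen's inequality, the $i$-th diagonal block of $\nabla^2V$ has norm at most $2\omega_i^{2/3}=2\omega_i^{1/2}\omega_i^{1/6}$. The other blocks contribute at most
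\[
\sum_{i\ne j}\frac{k_{ij}}N|Z_i||Y_j|\le\Big(\sum_{i\ne j}\frac{k_{ij}^{3/2}}N|Z_i|^2\Big)^{1/2}\Big(\sum_{i\ne j}\frac{k_{ij}^{1/2}}N|Y_j|^2\Big)^{1/2},
\]
and $\frac1N\sum_{i\ne j}k_{ij}^{1/2}\le\omega_j^{1/3}$ for fixed $j$. This proves \eqref{pt}.

Under (H$_\eps$) we have $\omega_i\le\eps\Lambda^2$ as quadratic forms. The function $s\mapsto s^{1/3}$ is operator monotone (L\"owner-Heinz), so $\omega_i^{1/3}\le\eps^{1/3}\Lambda^{2/3}$. Integrating \eqref{pt} gives \eqref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{hess}, Theorem \ref{T1} applies. So UPI implies \eqref{UC}.

The converse needs only (A1), and follows a standard argument (compare \cite{EL}). Let $g=g(x)$ be a test function minus its mean. Then $\|Lg\|=\|\nabla g\|$, so $\|g-P_tg\|\le t\|\nabla g\|$. Choose $t$ with $C_0e^{-\lambda t}\le\frac12$. Then \eqref{UC} gives $\|g\|\le\frac12(\|g\|+\|\nabla g\|)+t\|\nabla g\|$. This is UPI with $\kappa=(1+2t)^{-2}$.
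\end{proof}

As in \cite{GLWZ}, we now integrate by parts in one particle at a time. We have $\int|F_i|^2g^2\dd m=\int(g^2\Delta_{x_i}V+2gF_i\cdot\nabla_{x_i}g)\dd m$ and $\Delta_{x_i}V\le2d\,\omega_i^{2/3}$. Hence
\begin{equation}\label{hardy}
\int|F_i|^2g^2\dd m\le4\int|\nabla_{x_i}g|^2\dd m+4d\int\omega_i^{2/3}g^2\dd m .
\end{equation}

\begin{lem}\label{crit}
Suppose that $\omega_i\le\eps(|F_i|^2+F_*^2)+\Gamma_i$ for all $i$. Suppose also that $\int\Gamma_ig^2\dd m\le\eps'\int|\nabla g|^2\dd m+K'\int g^2\dd m$, uniformly in $i$ and $N$. Then \textup{(H$_{16\eps+2\eps'}$)} holds.
\end{lem}

\begin{proof}
Let $I=\max_i\int\omega_ig^2\dd m$. By \eqref{hardy} and the bound $4\eps d\,\omega^{2/3}\le\frac14\omega+C(\eps d)^3$,
\[
I\le(8\eps+\eps')\int|\nabla g|^2\dd m+\frac I2+\big(K'+2C(\eps d)^3\big)\int g^2\dd m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In (a) and (b), $C$ is universal, while $C'$ depends on the data but not on $N$.

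(a) Put $u_i=|\nabla U(x_i)|$ and $u_*=(\frac1N\sum_ju_j^2)^{1/2}$. Then $u_i\le|F_i|+\vartheta(u_i+u_*)+K_1$. Taking the quadratic mean gives $(1-2\vartheta)u_*\le F_*+K_1$, and then $u_i\le2|F_i|+u_*+2K_1$. Therefore
\[
\omega_i\le C\eta^{3/2}(u_i^2+u_*^2)+C'\le C\eta_0^{3/2}(|F_i|^2+F_*^2)+C',
\]
and Lemma \ref{crit} applies.

(b) Since $\nabla W(0)=0$, we have $\omega_i\le C\eta^{3/2}(|F_i|^2+K^2D_i)+C'$, where $D_i=\frac1{N-1}\sum_{j\ne i}|x_i-x_j|^2$. The first lemma of \cite[Section 6]{GLWZ} states that ULSI implies
\[
\int D_ig^2\dd m\le16C_{LS}^2\int|\nabla g|^2\dd m+4(\ln2)\,d\,C_{LS}\int g^2\dd m .
\]
Again Lemma \ref{crit} applies.

(c) Here $c',C>0$ depend on the data but not on $N$. Put
\[
y_i=x_i-\frac1N\sum_jx_j,\qquad y_*=\Big(\frac1N\sum_j|y_j|^q\Big)^{1/q},\qquad G_i=\frac1N\sum_j\nabla W(y_i-y_j).
\]
Since $\sum_iG_i=0$ and $\nabla U$ is Lipschitz, $|G_i|\le|F_i|+F_*+C(|y_i|+y_*)$. By symmetrization and Jensen's inequality, $\frac1N\sum_iy_i\cdot G_i\ge c'y_*^q-C$. As $q>2$, these two facts give $y_*^{q-1}\le C(1+F_*)$.

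Young's inequality gives $y_i\cdot\nabla W(y_i-y_j)\ge c'|y_i|^q-C(1+|y_j|^q)$. Averaging over $j$ and using the bound on $G_i$, we get $|y_i|^{q-1}\le C(1+|F_i|+F_*)$. Now
\[
\omega_i\le C\Big(1+|y_i|^{3(q-2)/2}+\frac1N\sum_j|y_j|^{3(q-2)/2}\Big),\qquad\tfrac32(q-2)<2(q-1).
\]
So Lemma \ref{crit} applies with $\eps$ arbitrarily small and $\Gamma_i$ constant.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{s5}

Let $\varrho$ be the Lebesgue density of $\mu$ on $\RR^{2n}$. Then
\begin{equation}\label{flat}
\varrho^{1/2}L\varrho^{-1/2}=v\cdot\nabla_x-\nabla V\cdot\nabla_v-\Delta_v+\tfrac14|v|^2-\tfrac n2 .
\end{equation}
Both counterexamples, and the necessity in Theorem \ref{T5}, rest on the following lemma. It holds for a general potential $V$.

\begin{lem}\label{scal}
Suppose that $\|P_t\|_{H^1\to H^1}\le C_*$ for all small $t$. Let $x_k\in\RR^n$ and $r_k\downarrow0$. Let $\phi$ be smooth on an open set $\Omega\subset\RR^n$, and suppose that
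\[
f_k(\xi):=r_k^3\nabla V(x_k+r_k\xi)\longrightarrow\nabla\phi(\xi)\quad\text{locally uniformly on }\Omega .
\]
Then every solution $\xi:[0,\tau]\to\Omega$ of $\ddot\xi=-\nabla\phi(\xi)$ satisfies
\begin{equation}\label{traj}
|\nabla\phi(\xi(\tau))|\exp\Big(-\frac14\int_0^\tau|\dot\xi|^2\dd s\Big)\le C_*|\nabla\phi(\xi(0))| .
\end{equation}
\end{lem}

\begin{proof}
The map $I_k\psi=\varrho^{-1/2}\psi((x-x_k)/r_k,r_kv)$ is an isometry from $L^2(\mathrm d\xi\dd\nu)$ onto $L^2(\mu)$. By \eqref{flat},
\begin{gather*}
r_k^2I_k^{-1}LI_k=\nu\cdot\nabla_\xi-f_k\cdot\nabla_\nu+\tfrac14|\nu|^2-r_k^4\Delta_\nu-\tfrac n2r_k^2,\\
r_k^3I_k^{-1}aI_k=r_k^2\nabla_\xi+\tfrac12f_k,\qquad r_k^3I_k^{-1}bI_k=r_k^4\nabla_\nu+\tfrac12r_k^2\nu .
\end{gather*}
Let $\psi_0\in C_c^\infty$ be supported near $(\xi(0),\dot\xi(0))$. Let $\psi_s$, $0\le s\le\tau$, solve the transport equation
\[
\partial_s\psi+\nu\cdot\nabla_\xi\psi-\nabla\phi\cdot\nabla_\nu\psi+\tfrac14|\nu|^2\psi=0 .
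\]
It is smooth and compactly supported in $\Omega\times\RR^n$. Put $h_k=P_{r_k^2\tau}I_k\psi_0$. Since $P_t$ is a contraction, Duhamel's formula gives $\|h_k-I_k\psi_\tau\|\to0$. With $Y_k=I_k(\psi_\tau\nabla\phi)$, we deduce
\[
r_k^3\la ah_k,Y_k\ra=\la h_k,r_k^3a^*Y_k\ra\to\tfrac12\|\psi_\tau\nabla\phi\|_{L^2}^2,\qquad r_k^3\|I_k\psi_0\|_{H^1}\to\tfrac12\|\psi_0\nabla\phi\|_{L^2}.
\]
Hence $\|\psi_\tau\nabla\phi\|_{L^2}\le C_*\|\psi_0\nabla\phi\|_{L^2}$. The Hamiltonian flow preserves volume, so shrinking the support of $\psi_0$ gives \eqref{traj}.
\end{proof}

In particular, if $\Omega=\RR^n$ and $\nabla\phi(0)=0$, then $\nabla\phi\equiv0$. Indeed, \eqref{traj} says that $\nabla\phi$ vanishes along every trajectory issued from $0$. These trajectories are then the straight lines through $0$.

\subsection{Proof of (i)}
Put $\sigma=\eta/3$. By rounding off the corners of $\sigma\operatorname{dist}(x,\mathbb Z)$, we obtain a smooth function $\ell$ on $[3,\infty)$ with $0<\ell\le\sigma$, $|\ell'|\le\sigma$, and
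\[
\ell(x)=\sigma(x-k)\quad\text{for }k^{-2}\le x-k\le\tfrac14,\quad k=3,4,\dots
\]
Let $U$ be smooth and even, with $U'=\ell^{-3}$ on $[3,\infty)$. On this interval $|U''|\le\eta|U'|^{4/3}$, so \eqref{43} holds. Since $U'\ge\sigma^{-3}$ there, $e^{-U}$ satisfies a Poincar\'e inequality \cite{BBCG}. Tensorization gives UPI.

Apply Lemma \ref{scal} at the points $(k,0,\dots,0)$, with $r_k=1/k$ and $\Omega=\{\xi_1>0\}$. The limit is $\phi=-1/(2\sigma^3\xi_1^2)$. Follow the trajectory $\dot\xi_1=-\sigma^{-3/2}/\xi_1$ from $\xi_1=1$ to $\xi_1=s\in(0,1)$, with the other coordinates at rest. Along it, $\int|\dot\xi|^2=\sigma^{-3/2}\ln(1/s)$. So \eqref{traj} reads
\[
s^{-3+\sigma^{-3/2}/4}\le C_* .
\]
The condition $\eta^3>3/16$ means that $\sigma^{-3/2}<12$. Letting $s\to0$ gives a contradiction. \qed

\subsection{Proof of (ii)}
For $(y,z)\in\RR^2$ and small $\delta>0$, take $U=U_1(y)+U_2(z)$ with
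\[
U_1(y)=(1+y^2)^{3/4},\qquad U_2(z)=\frac{z^2}2+\frac{z^6}6,\qquad W=\delta yz .
\]
Then $0<U_1''\le\frac32$ and $U_2''\ge1$, and \eqref{Vill} holds. With $\bar y=\frac1N\sum_jy_j$,
\[
V=\sum_i\big(U_1(y_i)+U_2(z_i)+\delta(y_i-\bar y)z_i\big).
\]

\emph{Unboundedness in $H^1$.} Let $\zeta\to\infty$ and $y=U_2'(\zeta)/\delta$. Place two particles at $(y,-\zeta)$ and $(-y,\zeta)$, and the others at $0$. At this configuration $\nabla_zV=0$ and $|\nabla_yV|=O(\zeta^{5/2})$. Take $r=(5\zeta^4)^{-1/4}$. Then $r^3|\nabla V|\to0$, and the convergence assumed in Lemma \ref{scal} holds on the whole space with $\phi=\frac12(z_1^2+z_2^2)$. This contradicts the remark following that lemma.

\emph{The marginal in $y$.} Put $\Psi(s)=\ln\int e^{-sz-U_2(z)}\dd z$. The tilted measure is $1$-uniformly log-concave. So its variance is at most $1$, and its mean is within distance $1$ of its mode. This gives $0\le\Psi''\le1$ and $|\Psi'(s)|\le1+|s|^{1/5}$. The marginal of $m$ in $y$ is $\tilde m\propto e^{-\tilde V}$, where
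\[
\tilde V=\sum_iU_1(y_i)-\sum_i\Psi(\delta(y_i-\bar y)).
\]
In particular (A1) holds. Put $p_j=U_1'(y_j)^2$ and $\bar p=\frac1N\sum_jp_j$. Since $|y_j|\le C(1+p_j)$,
\[
\nabla^2\tilde V\ge\operatorname{Diag}(U_1''(y_i))-\delta^2I,\qquad|\partial_j\tilde V-U_1'(y_j)|^2\le C\delta^2(1+p_j+\bar p).
\]
For any smooth vector field $X$, expanding $\int|\nabla g-gX|^2\dd\tilde m\ge0$ gives
\[
\int|\nabla g|^2\dd\tilde m\ge\int\big(X\cdot\nabla\tilde V-\operatorname{div}X-|X|^2\big)g^2\dd\tilde m .
\]
Fix $i$ and take $X_j=\eps(\mathbf 1_{j=i}+\frac1N)U_1'(y_j)$. Then
\[
X\cdot\nabla\tilde V\ge\eps(p_i+\bar p)-C\eps\delta(1+p_i+\bar p),\qquad\operatorname{div}X\le3\eps,\qquad|X|^2\le2\eps^2(p_i+\bar p).
\]
For small $\eps$ and $\delta$, the bracket is therefore at least $\eps(\frac12p_i-4)$. Fix $\eps$ so small that $U_1''+\eps(\frac12U_1'^2-4)\ge\eps$ on $\RR$, and take $\delta^2\le\eps/2$. We apply the last integral inequality to each $\partial_ig$ and use Bochner's formula, in the manner of \cite{Led}:
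\[
\int(\Delta g-\nabla\tilde V\cdot\nabla g)^2\dd\tilde m=\sum_i\int|\nabla\partial_ig|^2\dd\tilde m+\int\nabla^2\tilde V\,\nabla g\cdot\nabla g\dd\tilde m\ge\frac\eps2\int|\nabla g|^2\dd\tilde m .
\]
This integrated criterion implies that $\tilde m$ satisfies a Poincar\'e inequality with constant $\eps/2$ \cite[Section 4.8]{BGL}.

\emph{Proof of UPI.} Given $y$, the law of $z$ is $1$-uniformly log-concave. Hence
\[
|\operatorname{Cov}(g,z\mid y)|^2\le\operatorname{Var}(g\mid y)\le\mathbb E[|\nabla_zg|^2\mid y].
\]
Differentiating the conditional expectation gives
\[
|\nabla\mathbb E[g\mid y]|\le|\mathbb E[\nabla_yg\mid y]|+\delta|\operatorname{Cov}(g,z\mid y)| .
\]
Therefore $\operatorname{Var}_m(g)=\mathbb E\operatorname{Var}(g\mid y)+\operatorname{Var}(\mathbb E[g\mid y])\le(1+4/\eps)\int|\nabla g|^2\dd m$. \qed

\section{Proof of Theorem \ref{T5}}\label{s6}

Following the gradient flow of $U$ down to the compact set $\{|\nabla U|\le R\}$, we see that $U(x)\ge R|x|-C_R$ for every $R$. In particular (A1) holds.

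\subsection{Necessity}
We proved in Section \ref{s4} that \eqref{UC} implies UPI. Suppose that the ratio in \eqref{poly} tends to infinity along a sequence $x_k$. Put
\[
r_k^{-1}=\max_{j\ge2}|\nabla^jU(x_k)|^{1/(j+2)}.
\]
Then $r_k\to0$ and $r_k^3\nabla U(x_k)\to0$. Along a subsequence, $r_k^2(U(x_k+r_k\xi)-U(x_k))$ converges to a nonconstant polynomial $\phi$ with $\nabla\phi(0)=0$. Apply Lemma \ref{scal} with $N=2$ at the points $(x_k,0)$. The interaction and the second particle contribute $O(r_k^3)$ to $f_k$. By the remark following that lemma, \eqref{UC} fails.

\subsection{Sufficiency}
Assume UPI and \eqref{poly}, and put $f=1+|\nabla U|$. Constants now depend on $U$, $W$ and $\kappa$. They do not depend on $N$, except in Step 2. In Section \ref{s3}, smallness was used to absorb the source term $Hbh$. Here we control this term by a separate weighted estimate. It needs a weight comparable to $f$ that varies slowly at the scale $f^{-1/3}$.

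\begin{lem}\label{weight}
For every $\delta>0$ there is a locally Lipschitz function $p$ on $\RR^d$ with $f\le p\le C_\delta f$ and $|\nabla\ln p|\le\delta f^{1/3}$.
\end{lem}

\begin{proof}
By \eqref{poly}, $\ell=f^{-1/3}$ is Lipschitz. So $f\le8f(x)$ on a ball of center $x$ and radius $c\,\ell(x)$. Let $k=\deg U$ and $s=|x-y|/\ell(x)$. All norms on the polynomials of degree at most $k$ are equivalent, so
\[
f(y)\le Cf(x)(1+s)^k .
\]
Exchanging $x$ and $y$, we see that $u=\ell(y)/\ell(x)$ satisfies $u^3\le C(1+s/u)^k$. Hence $u\le C(1+s)^{k/(k+3)}$.

Let $D$ be the distance of the metric $|\mathrm dx|/\ell(x)$. Integrating the last bound along any path from $x$ to $y$ gives $(1+s)^{3/(k+3)}\le C(1+D(x,y))$. Thus $f(y)/f(x)$ is bounded by a polynomial in $D(x,y)$. The function $p(x)=\sup_yf(y)e^{-\delta D(x,y)}$ has the required properties.
\end{proof}

\emph{Step 1: inequalities for one particle.} Write $f_i=f(x_i)$, $a_i=\nabla_{x_i}$ and $b_i=\nabla_{v_i}$. Let $E_i$ be the Lebesgue average in $x_i$ over the unit ball. The conditional law of $x_i$ given the other positions has density proportional to $e^{-U-\chi}$, where $\chi$ is Lipschitz with constant $\sup|\nabla W|$. So its moments are uniformly bounded. On each ball, its density is uniformly bounded above and below.

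The proof of \eqref{hardy} applies to this conditional law. Since $f_i\le C(1+|F_i|)$, $\omega_i\le Cf_i^2$ and $f\to\infty$, it gives, for some fixed $R\ge1$,
\[
\|f_ig\|^2\le C\|a_ig\|^2+C\|\mathbf 1_{|x_i|\le R}\,g\|^2 .
\]
Using the Poincar\'e inequality on a ball, we obtain
\begin{equation}\label{site}
f_i^2\le C(A+1),\qquad\|f_i(g-E_ig)\|\le C\|a_ig\|,\qquad\|f_i^2E_ig\|\le C\|g\| .
\end{equation}
In particular (H$_\eps$) holds for some finite $\eps$. By Lemma \ref{hess}, Proposition \ref{sub} and Lemma \ref{L2} hold with $M$, $c$, $C$ and $\lambda$ independent of $N$. By operator monotonicity, $\|f_i^{1/3}u\|\le C\|u\|_{1/2}$.

\emph{Step 2: regularity for fixed $N$.} Let $u\in L^\infty_{\rm loc}(\RR_+;L^2)$ solve $\partial_tu+Lu=\varphi$ weakly against $\Cc$, with $u(0)\in L^2$ and $\varphi\in L^2_{\rm loc}(\RR_+;\X^{-1/2})$. Then $u\in L^2_{\rm loc}(\RR_+;\X^{1/2})$ and, in the integrated sense,
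\begin{equation}\label{weak}
\ddt\la Gu,u\ra\le-c\|u\|_{1/2}^2+C\|u\|^2+2\la Gu,\varphi\ra .
\end{equation}
Indeed, for $u(0)\in D(L)$ and $\varphi\in C^1(\RR_+;L^2)$ this is \eqref{G}. The same inequality shows that such solutions converge when general data are approximated. Weak solutions are unique because $\Cc$ is a core for $L^*$.

Let $h=P_th_0$ with $h_0\in\Cc$. For $\zeta=\min\{1+|x|,R\}^k$, the identity $L(\zeta h)=\zeta Lh+(v\cdot\nabla\zeta)h$ gives
\[
\ddt\|\zeta h\|^2\le-2\|\zeta bh\|^2+4k\|\zeta bh\|\,\|\zeta h\| .
\]
Letting $R\to\infty$, we get $|x|^kh\in L^\infty_{\rm loc}(L^2)$ and $|x|^kbh\in L^2_{\rm loc}(L^2)$ for every $k$.

Put $\tilde h=\varrho^{1/2}h$ and let $|y|\le1$. By \eqref{flat}, $\tilde h(x+y,v)-\tilde h(x,v)$ solves the equation of $\tilde h$ with the source $(\nabla V(x+y)-\nabla V(x))\cdot\nabla_v\tilde h(x+y,v)$. Since $H$ has polynomial growth, this source is $O(|y|)$ in $L^2_{\rm loc}(L^2)$. Duhamel's formula gives $\nabla_x\tilde h\in L^\infty_{\rm loc}(L^2)$, and so $ah\in L^\infty_{\rm loc}(L^2)$. This justifies the use of \eqref{weak} and \eqref{bh} below.

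\emph{Step 3: the weighted estimate.} Put $u_i=p(x_i)(h-E_ih)$. We subtract $E_ih$ so that the sum over particles stays bounded: by \eqref{site}, $\sum_i\|u_i\|^2\le C_\delta\|ah\|^2$. We have
\[
(\partial_t+L)u_i=\big(v_i\cdot\nabla\ln p(x_i)\big)u_i+p(x_i)\big(v_i\cdot E_ia_ih+e_i\big),
\]
where $e_i=\sum_j\big(F_j\cdot E_ib_jh-E_i(F_j\cdot b_jh)\big)$. For $j\ne i$, the force $F_j$ depends on $x_i$ only through $\frac1N\nabla W(x_j-x_i)$. Hence
\[
|e_i|\le Cf_i\,E_i\big(|b_ih|+N^{-1/2}|bh|\big).
\]
Since $v_i=b_i+b_i^*$, \eqref{site} gives
\[
\sum_i\big\|p(x_i)(v_i\cdot E_ia_ih+e_i)\big\|_{-1/2}^2\le C_\delta(\|ah\|^2+\|bh\|^2).
\]
For the first source term, with $w=Gu_i$,
\[
|\la w,(v_i\cdot\nabla\ln p)u_i\ra|\le\delta\big(\|bw\|\,\|f_i^{1/3}u_i\|+\|f_i^{1/3}w\|\,\|bu_i\|\big)\le C\delta\|u_i\|_{1/2}^2 ,
\]
where $C$ does not depend on $\delta$. Fix $\delta$ small. Then \eqref{weak} gives
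\begin{equation}\label{ui}
\ddt\sum_i\la Gu_i,u_i\ra\le-c\sum_i\|u_i\|_{1/2}^2+C(\|ah\|^2+\|bh\|^2).
\end{equation}

\emph{Step 4: conclusion.} The field $Z=ah$ solves $\partial_tZ+LZ=Hbh$. By \eqref{site},
\[
\|f_ib_ih\|\le\|b_iu_i\|+\|f_iE_ib_ih\|\le\|u_i\|_{1/2}+C\|b_ih\| .
\]
So \eqref{pt} and $\omega_i\le Cf_i^2$ give $\|Hbh\|_{-1/2}^2\le C\sum_i\|u_i\|_{1/2}^2+C\|bh\|^2$. Then \eqref{weak} yields
\begin{equation}\label{Zi}
\ddt\la GZ,Z\ra\le-c\|Z\|_{1/2}^2+C\sum_i\|u_i\|_{1/2}^2+C(\|Z\|^2+\|bh\|^2).
\end{equation}
Replacing $h$ by $h-\mu(h)$ changes neither $u_i$ nor $Z$, so we may assume that $\mu(h)=0$. The functional
\[
\mathcal E=\la GZ,Z\ra+\|bh\|^2+\alpha_1\sum_i\la Gu_i,u_i\ra+\alpha_2\|h\|^2
\]
is equivalent to $\|h\|_{H^1}^2$, uniformly in $N$. We choose first $\alpha_1$ and then $\alpha_2$ large. By \eqref{bh}, \eqref{ui} and \eqref{Zi},
\[
\mathcal E'\le-c\|Z\|_{1/2}^2-\|bh\|^2+C\|Z\|^2 .
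\]
Lemma \ref{riesz} gives $\|Z\|_{-3/2}\le\sqrt2\|h\|$. By interpolation, $C\|Z\|^2\le\frac c2\|Z\|_{1/2}^2+C'\|h\|^2$. Hence $\mathcal E'\le-c'\mathcal E+C''\|h\|^2$. By Lemma \ref{L2}, $\|h\|$ decays exponentially, uniformly in $N$. Gronwall's lemma now proves \eqref{UC} for data in $\Cc$, and density gives it in $H^1(\mu)$. \qed

\end{document}
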